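\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\starsum}{\sideset{}{^*}\sum}

\begin{document}

\title[Ternary divisor problem in arithmetic progressions]
{The ternary divisor problem and Kloosterman sums modulo a prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sum of $d_3(n)$ over $n\le X$ is equidistributed, with a power saving, among the reduced classes modulo $q=p^k\le X^{6/11-\eps}$, where $p\ge5$ is prime and $k\ge 24/\eps$. The best earlier exponent for an individual modulus is $8/15$, due to P.~Sharma. The proof rests on a bound for bilinear forms with hyper-Kloosterman sums modulo $q$, which saves $q^{1/8}$, up to a factor $p^3q^{\eps}$, when both variables have length $q^{1/2}$.
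\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $d_\nu(n)$ count the ways of writing $n$ as an ordered product of $\nu$ positive integers. For $X\ge 2$ and coprime integers $a$ and $q\ge1$, put
$$
E_\nu(X;q,a):=\sum_{\substack{n\le X\\ n\equiv a\bmod q}}d_\nu(n)
-\frac1{\varphi(q)}\sum_{\substack{n\le X\\ \gcd(n,q)=1}}d_\nu(n).
$$
We call $\theta$ an exponent of distribution of $d_\nu$ if, for every $\eps>0$, the error $E_\nu(X;q,a)$ is smaller than $X/q$ by a power of $X$ throughout the range $q\le X^{\theta-\eps}$. Pointwise bounds for Kloosterman sums give $\theta=2/3$ for $\nu=2$, as found by Selberg and Hooley, and $\theta=1/2$ for $\nu=3$. To go further, one needs cancellation between different Kloosterman sums.

For $\nu=2$, such cancellation is known for special moduli. Irving~\cite{Irv} treated smooth squarefree moduli, and Khan~\cite{Khan} treated $q=p^k$ with a fixed $k\ge7$. Liu, Shparlinski and Zhang~\cite{LSZ} obtained an exponent $2/3+\sigma$, with an absolute $\sigma>0$, for all odd $p$ and all large $k$. For a fixed class and almost all moduli near $X^{2/3}$, see Grimmelt and Merikoski~\cite{GM}.

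For $\nu=3$, the exponent $1/2$ is also the limit of what the Generalised Riemann Hypothesis gives directly. Friedlander and Iwaniec~\cite{FrIw} were the first to pass it, with $\theta=1/2+1/230$, and Heath-Brown~\cite{HB} obtained $1/2+1/82$. Fouvry, Kowalski and Michel~\cite{FKM} reached $1/2+1/46$ for prime moduli, and Xi~\cite{Xi} reached $1/2+1/34$ for smooth squarefree moduli. As far as we know, the largest exponent in the literature for any family of individual moduli is
$$
\frac12+\frac1{30}=\frac8{15},
$$
proved by Sharma~\cite{Sha} for squarefree moduli and for powers of odd primes. For a related function of ternary type and prime power moduli, Wang and Zhu~\cite{WZ} have recently obtained $1/2+7/458$.

\subsection{Our results}

We study the ternary problem for the moduli of~\cite{LSZ}, with $p\ge 5$, and raise the exponent to $1/2+1/22=6/11$.

Throughout, $U\ll V$ and $U=O(V)$ mean that $|U|\le cV$, where the constant $c$ may depend on $\eps$ and $\nu$, but never on $p$ or $k$.

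\begin{theorem}\label{thm:div}
Let $\eps>0$ and $q=p^k$, where $p\ge5$ is prime and $k\ge24/\eps$. If $q\le X^{6/11-\eps}$ and $\gcd(a,p)=1$, then
$$
E_3(X;q,a)\ll \frac{X^{1-\eps/16}}{q}.
$$
\end{theorem}

We derive this from a count of points on a three-dimensional modular hyperbola, valid for boxes of any shape and position. See~\cite{Shp} for a survey of such questions.

\begin{theorem}\label{thm:box}
Let $\eps>0$, let $q=p^k$ with a prime $p\ge5$, and let $\gcd(a,p)=1$. For $i=1,2,3$, let $\cI_i$ be a set of $N_i$ consecutive integers, of which $N_i^*$ are coprime to $p$. If $Y:=N_1N_2N_3\ge q^{3/2}$, then the number of solutions of
$$
n_1n_2n_3\equiv a\bmod q,\qquad n_i\in\cI_i,
$$
is
$$
\frac{N_1^*N_2^*N_3^*}{\varphi(q)}
+O\left(p^3q^{\eps}\left(q^{3/8}Y^{1/4}+q^{-1/8}Y^{1/2}\right)\right).
$$
\end{theorem}

For large $k$, the error term is smaller than $Y/q$ as soon as $Y$ exceeds $q^{11/6}$ by a small power of $q$. The main ingredient is an estimate for bilinear forms with the normalised hyper-Kloosterman sums
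$$
\Kl_\nu(b;q):=q^{-(\nu-1)/2}
\starsum_{\substack{x_1,\ldots,x_\nu\bmod q\\ x_1\cdots x_\nu\equiv b\bmod q}}
e\left(\frac{x_1+\cdots+x_\nu}{q}\right).
$$
The star restricts the variables to reduced classes, so the sum is empty unless $\gcd(b,q)=1$.

\begin{theorem}\label{thm:Kl}
Let $\eps>0$, $\nu\ge2$ and $s\in\{1,-1\}$. Let $q=p^k$, where $p\ge\nu+2$ is prime and $k\ge2$, and let $\gcd(a,p)=1$. Let $\cM$ and $\cN$ be sets of $M\le q$ and $N$ consecutive integers, respectively. Then, for any complex numbers with $|\alpha_m|\le1$ and $|\beta_n|\le1$,
\begin{multline*}
\sum_{\substack{m\in\cM\\ p\nmid m}}\ \sum_{n\in\cN}\alpha_m\beta_n\Kl_\nu(am^sn;q)\\
\ll p^3q^{\eps}MN\left(\frac1{M^{1/2}}
+\frac1{N^{1/4}}\left(1+\frac q{M^2}\right)^{1/8}\left(1+\frac q{N^2}\right)^{1/8}\right).
\end{multline*}
\end{theorem}

In our application $n$ is a product of two variables. For real $M,N>0$ we set
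$$
\Theta_q(M,N):=\frac1{M^{1/2}}+\frac1{N^{1/4}}+\frac{q^{1/8}}{N^{1/2}}
+\frac{q^{1/8}}{M^{1/4}N^{1/4}}+\frac{q^{1/4}}{M^{1/4}N^{1/2}}.
$$
Multiplying out the brackets in Theorem~\ref{thm:Kl} and using the divisor bound, we obtain the following statement.

\begin{cor}\label{cor:Kl}
In the setting of Theorem~\ref{thm:Kl}, let $1\le H_1,H_2\le q$ and $|\beta_{h_1,h_2}|\le1$. Then
\begin{multline*}
\sum_{\substack{m\in\cM\\ p\nmid m}}\ \sum_{|h_1|<2H_1}\ \sum_{|h_2|<2H_2}
\alpha_m\beta_{h_1,h_2}\Kl_\nu(am^sh_1h_2;q)\\
\ll p^3q^{\eps}MH_1H_2\,\Theta_q(M,H_1H_2).
\end{multline*}
\end{cor}

The proof of Theorem~\ref{thm:Kl} is a $p$-adic counterpart of the treatment of real exponential sums with monomials by Fouvry and Iwaniec~\cite{FoIw} and by Robert and Sargos~\cite{RS}. Its core is Lemma~\ref{lem:energy}, an essentially sharp bound for the additive energy of fractional powers modulo $p^j$ on any interval. The induction that proves this lemma is modelled on~\cite{RS}. The $p$-adic van der Corput transform used in it has been developed in much greater generality by Mili\'cevi\'c~\cite{Mil}.

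\begin{remark}
For $M$ and $N$ of order $q^{1/2}$, Theorem~\ref{thm:Kl} saves $q^{1/8-3/k-\eps}$ over the trivial bound. For $\nu=2$ and $s=1$, this can be compared with the savings $q^{1/64}$ of Kowalski, Michel and Sawin~\cite{KMS} for primes and $q^{1/32}$ of Blomer and Pascadi~\cite{BP} for all moduli. For high prime powers, the method of Blomer and Mili\'cevi\'c~\cite{BM} saves $q^{1/12}$, see~\cite[Theorem~2.1]{MQW}. The bounds in~\cite{BP,KMS,MQW} are stated in terms of $\ell^2$-norms, while we assume bounded coefficients.
\end{remark}

\begin{remark}
Our method needs the explicit evaluation of Kloosterman sums, so it gives nothing for prime moduli. In particular, it does not address the barrier $2/3$ for $d_2$ and prime $q$. Also, $6/11=0.545\ldots$ falls short of $53/96=0.552\ldots$, the exponent which would match Kolesnik's error term $O(X^{43/96+\eps})$ in the classical ternary divisor problem~\cite{Kol}.
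\end{remark}

\subsection{Notation}

We write $e(x)=\exp(2\pi ix)$ and $\widehat w(\xi)=\int_\R w(t)e(-t\xi)\,dt$. The letters $Q$, $R$ and $r$ always stand for powers of $p$. If $x$ lies in the ring $\Z_p$ of $p$-adic integers, then $e(x/Q)$ is defined through the residue of $x$ modulo $Q$.

Every unit $x\in\Z_p^*$ factors uniquely as $x=\omega(x)\pr{x}$, where $\omega(x)^{p-1}=1$ and $\pr{x}\in1+p\Z_p$. For $\lambda\in\Z_p$, the power $\pr{x}^\lambda$ is defined by the binomial series, whose coefficients lie in $\Z_p$. It is multiplicative in $x$. If $\lambda$ is a unit, then
\begin{equation}\label{eq:isom}
\pr{x}^\lambda\equiv\pr{y}^\lambda\bmod Q
\quad\Longleftrightarrow\quad \pr{x}\equiv\pr{y}\bmod Q.
\end{equation}

\section{Proofs of Theorems~\ref{thm:div} and~\ref{thm:box}}

In this section we take Corollary~\ref{cor:Kl} for granted. Theorem~\ref{thm:Kl} is proved in Section~\ref{sec:Kl}.

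\subsection{Proof of Theorem~\ref{thm:box}}

We may assume that $N_3$ is the smallest of the three lengths, so $N_3\le Y^{1/3}$. We detect the congruence by Dirichlet characters and sort them by conductor. The number of solutions is then
\begin{equation}\label{eq:chars}
\frac{N_1^*N_2^*N_3^*}{\varphi(q)}+\frac1{\varphi(q)}\sum_{\substack{r\mid q\\ r>1}}T_r,
\end{equation}
where
$$
T_r:=\sum_{\substack{\chi\bmod r\\ \chi\ \mathrm{primitive}}}\overline\chi(a)
\prod_{i=1}^3\ \sum_{n\in\cI_i}\chi(n).
$$
The P\'olya--Vinogradov inequality gives $T_p\ll p^{5/2}\log^3p\ll p^3$. We claim that for $r\ge p^2$,
\begin{equation}\label{eq:Tr}
T_r\ll p^3r^{\eps}\left(r^{7/4}+r^{11/8}Y^{1/4}+r^{7/8}Y^{1/2}\right).
\end{equation}
Since $\varphi(q)\gg q$, and $q^{7/4}\le q^{11/8}Y^{1/4}$ for $Y\ge q^{3/2}$, the theorem follows from~\eqref{eq:chars} and~\eqref{eq:Tr}.

Let $r\ge p^2$, and let $\tau(\chi)$ be the Gauss sum of a character $\chi$ modulo $r$. For primitive $\chi$ we have
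\begin{equation}\label{eq:compl}
\sum_{n\in\cI_i}\chi(n)=\frac{\tau(\chi)}r\sum_{0<|h|<r/2}\overline\chi(h)\gamma_i(h),
\qquad \gamma_i(h):=\sum_{n\in\cI_i}e\left(-\frac{hn}r\right).
\end{equation}
The Gauss sums of the imprimitive characters modulo $r$ vanish. Hence, by orthogonality,
\begin{equation}\label{eq:gauss}
\sum_{\substack{\chi\bmod r\\ \chi\ \mathrm{primitive}}}\tau(\chi)^\nu\,\overline\chi(b)
=\varphi(r)r^{(\nu-1)/2}\Kl_\nu(b;r).
\end{equation}
Whenever we use~\eqref{eq:compl}, we split the sum into $O(\log r)$ ranges $H_i\le|h|<2H_i$, with $H_i<r/2$ a power of $2$. In such a range
$$
|\gamma_i(h)|\le G_i:=\min\{N_i,\,r/H_i\}.
$$
Since $G_i\le N_i^{\kappa}(r/H_i)^{1-\kappa}$ for $0\le\kappa\le1$, we have
\begin{equation}\label{eq:G}
G_iH_i\cdot H_i^{-\kappa}\le r\,(r/N_i)^{-\kappa},\qquad 0\le\kappa\le1.
\end{equation}
All exponents of $M$ and $N$ in $\Theta_r(M,N)$ lie in $[-1,0]$, so~\eqref{eq:G} can be applied to each of its five terms.

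\smallskip
\emph{Case 1: $N_3\ge r^{1/2}$.} We use~\eqref{eq:compl} for all three intervals. By~\eqref{eq:gauss},
$$
T_r=\frac{\varphi(r)}{r^2}\sum_{0<|h_1|,|h_2|,|h_3|<r/2}
\gamma_1(h_1)\gamma_2(h_2)\gamma_3(h_3)\Kl_3(ah_1h_2h_3;r).
$$
To each dyadic piece we apply Corollary~\ref{cor:Kl} with modulus $r$, with $\nu=3$, $s=1$, and with
$$
\cM=\{h_3\in\Z:\ |h_3|<\min\{2H_3,r/2\}\}.
$$
Here $H_3\le M\le\min\{4H_3,r\}$. By~\eqref{eq:G}, the piece is
$$
\ll p^3r^{\eps/2-1}\,\Theta_r(H_3,H_1H_2)\prod_{i=1}^3G_iH_i
\ll p^3r^{2+\eps/2}\,\Theta_r\left(\frac r{N_3},\frac{r^2N_3}{Y}\right).
$$
Summing over the pieces and writing out $\Theta_r$, we get
$$
T_r\ll p^3r^\eps\left(r^{3/2}N_3^{1/2}+\frac{r^{3/2}Y^{1/4}}{N_3^{1/4}}
+\frac{r^{9/8}Y^{1/2}}{N_3^{1/2}}+r^{11/8}Y^{1/4}+\frac{rY^{1/2}}{N_3^{1/4}}\right).
$$
As $N_3\le Y^{1/3}$, the first term in the brackets is at most the second. Inserting $N_3\ge r^{1/2}$ in the other terms gives~\eqref{eq:Tr}.

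\smallskip
\emph{Case 2: $N_3<r^{1/2}$.} We now use~\eqref{eq:compl} only for $\cI_1$ and $\cI_2$, and find
$$
T_r=\frac{\varphi(r)}{r^{3/2}}\sum_{\substack{m\in\cI_3\\ p\nmid m}}\
\sum_{0<|h_1|,|h_2|<r/2}\gamma_1(h_1)\gamma_2(h_2)\Kl_2(am^{-1}h_1h_2;r).
$$
We apply Corollary~\ref{cor:Kl} with $\nu=2$, $s=-1$ and $\cM=\cI_3$. By~\eqref{eq:G}, each dyadic piece is
$$
\ll p^3r^{3/2+\eps/2}N_3\,\Theta_r\left(N_3,\frac{r^2N_3}{Y}\right).
$$
Therefore
\begin{multline*}
T_r\ll p^3r^\eps\Bigl(r^{3/2}N_3^{1/2}+rN_3^{3/4}Y^{1/4}+r^{5/8}N_3^{1/2}Y^{1/2}\\
+r^{9/8}N_3^{1/2}Y^{1/4}+r^{3/4}N_3^{1/4}Y^{1/2}\Bigr).
\end{multline*}
Inserting $N_3<r^{1/2}$, we again obtain~\eqref{eq:Tr}. \qed

\subsection{Proof of Theorem~\ref{thm:div}}

We may assume that $\eps<6/11$. Put $\eta=\eps/8$ and $\rho=X^{-\eta}$. The intervals
$$
\left[(1+\rho)^j,(1+\rho)^{j+1}\right),\qquad j=0,1,\ldots,
$$
partition the positive integers, and the interval containing $n$ contains $\gg\rho n$ integers. Their products partition the triples of positive integers into boxes. Call such a box \emph{good} if it has at least $X^{1-4\eta}$ points and all of them satisfy $n_1n_2n_3\le X$.

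Suppose that a triple with $n=n_1n_2n_3\le X$ lies in a box which is not good. Then either $n>X(1+\rho)^{-3}$, or $n\ll\rho^{-3}X^{1-4\eta}=X^{1-\eta}$. Thus $n$ lies in one of two intervals of length $O(X^{1-\eta})$. Since $d_3(n)\ll X^{\eta/2}$ and $q\le X^{1-\eta}$, these triples contribute
\begin{equation}\label{eq:bad}
O\left(X^{1-\eta/2}/q\right)
\end{equation}
to each of the two terms in the definition of $E_3(X;q,a)$.

Now take a good box with $Y$ points. We have $Y\ge X^{1-\eps/2}\ge q^{3/2}$, so Theorem~\ref{thm:box} applies, and we use it with $\eps/8$ in place of $\eps$. The condition $k\ge24/\eps$ gives $p^3\le q^{\eps/8}$. Hence the contribution of the box to $E_3(X;q,a)$ is
\begin{align*}
&\ll \frac Yq\,X^{\eps/4}\left(q^{11/8}Y^{-3/4}+q^{7/8}Y^{-1/2}\right)\\
&\ll \frac Yq\,X^{\eps/4}\left(X^{-\eps}+X^{-1/44-5\eps/8}\right)
\ll \frac Yq\,X^{-3\eps/8}.
\end{align*}
The good boxes contain $O(X\log^2X)$ points altogether. Their total contribution is therefore absorbed by~\eqref{eq:bad}, and the theorem follows. \qed

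\section{Proof of Theorem~\ref{thm:Kl}}\label{sec:Kl}

\subsection{Preparations}

In this section $p$ is odd. We first recall the $p$-adic method of stationary phase, see also~\cite[Section~12.3]{IK}.

\begin{lemma}\label{lem:stat}
Let $Q=p^j$ with $j\ge2$, and let $f:(\Z_p^*)^d\to\Z_p$. Suppose that for every $x$, the function $y\mapsto f(x+y)$ on $(p\Z_p)^d$ is given by a power series with coefficients in $\Z_p$. Suppose also that the Hessian matrix $f''(x)$ is invertible modulo $p$ whenever $\nabla f(x)\equiv0\bmod p$. Then
$$
\starsum_{x\bmod Q}e\left(\frac{f(x)}Q\right)
=Q^{d/2}\sum_{\substack{z\in(\Z_p^*)^d\\ \nabla f(z)=0}}\vartheta(z)\,e\left(\frac{f(z)}Q\right),
$$
where $\vartheta(z)=1$ for even $j$, and
$$
\vartheta(z)=p^{-d/2}\sum_{y\bmod p}e\left(\frac{2^{-1}y^{T}f''(z)y}{p}\right)
$$
for odd $j$. In both cases $|\vartheta(z)|=1$.
\end{lemma}

\begin{proof}
Put $i=\lfloor j/2\rfloor$. Replacing $x$ by $x+p^{j-i}y$ and averaging over $y$, we may restrict the sum to those $x$ with $\nabla f(x)\equiv0\bmod p^i$. By Hensel's lemma, these are exactly the points congruent modulo $p^i$ to a zero $z$ of $\nabla f$, and distinct zeros are distinct modulo $p$. Since $3i\ge j$, we have
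$$
f(z+p^iy)\equiv f(z)+2^{-1}p^{2i}y^Tf''(z)y\bmod Q.
$$
Summing over $y$ modulo $p^{j-i}$ gives the formula. For odd $j$, the factor $\vartheta(z)$ is the normalised Gauss sum of a nondegenerate quadratic form, so it has modulus $1$.
\end{proof}

\begin{lemma}\label{lem:Kl}
Let $q=p^k$ with $k\ge2$ and $p\nmid\nu$. For $b\in\Z_p^*$ we have
$$
\Kl_\nu(b;q)=\sum_{\substack{y\in\Z_p^*\\ y^\nu=b}}\vartheta_{\nu,q}(y)\,e\left(\frac{\nu y}q\right),
$$
where $\vartheta_{\nu,q}(y)$ has modulus $1$ and depends on $y$ only modulo $p$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:stat} to
$$
f(x)=x_1+\cdots+x_{\nu-1}+\frac b{x_1\cdots x_{\nu-1}}.
$$
Both over $\Z_p$ and modulo $p$, the critical points are $(y,\ldots,y)$ with $y^\nu=b$. At such a point $f$ takes the value $\nu y$. The Hessian matrix has entries $2/y$ on the diagonal and $1/y$ elsewhere, so its determinant $\nu y^{1-\nu}$ is a unit.
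\end{proof}

Call $\lambda\in\Z_p$ \emph{admissible} if both $\lambda$ and $\lambda-1$ are units. In this case
$$
\lambda^*:=\frac{\lambda}{\lambda-1}
$$
is admissible too, because $\lambda^*-1=1/(\lambda-1)$. The Fourier transform exchanges these two exponents.

\begin{lemma}\label{lem:dual}
Let $\lambda$ be admissible, let $Q\ge p^2$, and let $c\in\Z_p^*$. For $\ell\in\Z$ we have
$$
\starsum_{x\bmod Q}e\left(\frac{c\pr{x}^\lambda-\ell x}Q\right)=
\begin{cases}
\vartheta\,Q^{1/2}e\left(c^*\pr{\ell}^{\lambda^*}/Q\right),&\text{if }p\nmid\ell,\\
0,&\text{if }p\mid\ell.
\end{cases}
$$
Here $\vartheta$ has modulus $1$ and does not depend on $\ell$, and
$$
c^*:=(1-\lambda)c\pr{\lambda c}^{-\lambda^*}.
$$
The map $c\mapsto c^*$ permutes the reduced classes modulo $Q$.
\end{lemma}

\begin{proof}
Let $f(x)=c\pr{x}^\lambda-\ell x$. For $y\in p\Z_p$ we have $\pr{x+y}^\lambda=\pr{x}^\lambda(1+y/x)^\lambda$. Hence Lemma~\ref{lem:stat} applies, with
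$$
f'(x)=\frac{\lambda c\pr{x}^\lambda}{x}-\ell,\qquad
f''(x)=\frac{\lambda(\lambda-1)c\pr{x}^\lambda}{x^2}.
$$
If $p\mid\ell$, then $f'$ has no zero.

Let $p\nmid\ell$. The map $x\mapsto\pr{x}^\lambda/x=\omega(x)^{-1}\pr{x}^{\lambda-1}$ is an automorphism of $\Z_p^*$. Thus $f'$ has exactly one zero $z$, and $\pr{z}^{\lambda-1}=\pr{\ell/(\lambda c)}$. Since $\ell z=\lambda c\pr{z}^\lambda$, we obtain
$$
f(z)=(1-\lambda)c\pr{z}^\lambda=c^*\pr{\ell}^{\lambda^*}.
$$
Moreover, $f''(z)\equiv\lambda(\lambda-1)cz^{-2}\bmod p$. The square factor $z^{-2}$ does not affect the Gauss sum, so $\vartheta(z)$ is independent of $\ell$.

Finally, $c^*$ is a fixed unit times $\omega(c)\pr{c}^{1-\lambda^*}$. As $1-\lambda^*$ is a unit, the last assertion follows from~\eqref{eq:isom}.
\end{proof}

For admissible $\lambda$ and real $N\ge1$, let $J_\lambda(N;Q)$ be the maximum, over all sets $\cI$ of at most $N$ consecutive integers, of the number of solutions of
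$$
\pr{n_1}^\lambda+\pr{n_2}^\lambda\equiv\pr{n_3}^\lambda+\pr{n_4}^\lambda\bmod Q,
\qquad n_i\in\cI,\quad p\nmid n_i.
$$
Clearly
\begin{equation}\label{eq:mono}
J_\lambda(N;Q)\le J_\lambda(N;R)\qquad\text{if }R\mid Q.
\end{equation}

We fix a Schwartz function $w\ge0$ such that $w\ge1$ on $[0,1]$ and $\widehat w$ is supported in $[-1/2,1/2]$. For instance, one can take a multiple of $|\widehat\psi|^2$, where $\psi\ge 0$ is a narrow smooth bump at the origin. For $n_0\in\Z$ and $c\in\Z_p$, put
$$
F(c;Q):=\sum_{\substack{n\in\Z\\ p\nmid n}}w\left(\frac{n-n_0}N\right)
e\left(\frac{c\pr{n}^\lambda}Q\right).
$$
All our bounds for this sum are uniform in $n_0$ and $\lambda$. Trivially, $F(c;Q)\ll N$.

\begin{lemma}\label{lem:poisson}
Let $Q\ge p^2$. If $Q<2N$, then $F(c;Q)=0$ for every unit $c$. If $Q\ge2N$, then
$$
\starsum_{c\bmod Q}|F(c;Q)|^4\ll\frac{N^4}Q\,J_{\lambda^*}(2Q/N;Q).
$$
\end{lemma}

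\begin{proof}
For a unit $c$, Poisson summation and Lemma~\ref{lem:dual} give
$$
|F(c;Q)|=\frac N{Q^{1/2}}\Biggl|\sum_{\substack{|\ell|\le Q/(2N)\\ p\nmid\ell}}
b_\ell\,e\left(\frac{c^*\pr{\ell}^{\lambda^*}}Q\right)\Biggr|,
$$
where the coefficients $b_\ell=\widehat w(-\ell N/Q)e(\ell n_0/Q)$ are bounded and do not depend on $c$. The sum is empty if $Q<2N$. Otherwise $\ell$ ranges over an interval of at most $2Q/N$ integers. We take fourth powers, use $c^*$ as the variable of summation, extend the sum to all classes modulo $Q$, and apply orthogonality.
\end{proof}

Lemma~\ref{lem:poisson} replaces the length $N$ by $2Q/N$, which is shorter when $Q$ is somewhat below $N^2$. By~\eqref{eq:mono}, the modulus can always be lowered to that size. Alternating these two steps gives the following bound.

\begin{lemma}\label{lem:energy}
For any $\eps>0$, any admissible $\lambda$, any $N\ge1$ and any $Q=p^j$ with $j\ge0$, we have
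$$
J_\lambda(N;Q)\ll p^2\left(N^{2+\eps}+\frac{N^4}Q\right).
$$
\end{lemma}

\begin{proof}
We show by induction on $t=1,2,\ldots$ that
\begin{equation}\label{eq:ind}
J_\lambda(N;Q)\ll_t p^2\left(N^{2+1/t}+\frac{N^4}Q\right)
\end{equation}
for all $\lambda$, $N$ and $Q$, with an implied constant depending only on $t$.

By~\eqref{eq:isom}, once $n_1,n_2,n_3$ are chosen, $n_4$ lies in at most $p-1$ classes modulo $Q$. Hence $J_\lambda(N;Q)\le pN^3(N/Q+1)$, which gives~\eqref{eq:ind} for $t=1$.

Assume that~\eqref{eq:ind} holds for some $t$. By orthogonality and the positivity of $w$, for a suitable $n_0$ we have
$$
J_\lambda(N;Q)\le\frac1Q\sum_{c\bmod Q}|F(c;Q)|^4
=\frac1Q\sum_{R\mid Q}\ \starsum_{c\bmod R}|F(c;R)|^4.
$$
The terms with $R\le p$ contribute $O(pN^4/Q)$. For the other terms we use Lemma~\ref{lem:poisson}, followed by~\eqref{eq:ind} for the exponent $\lambda^*$. This gives
$$
J_\lambda(N;Q)\ll_t\frac{pN^4}Q+\frac{p^2}{Q}\sum_{R\mid Q}\frac{N^4}R
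\left(\left(\frac RN\right)^{2+1/t}+\frac{R^3}{N^4}\right).
$$
The summands grow geometrically with $R$, so
\begin{equation}\label{eq:step}
J_\lambda(N;Q)\ll_t\frac{pN^4}Q+p^2\left(N^2\left(\frac QN\right)^{1/t}+Q\right).
\end{equation}

Put $Z=N^{2-1/(t+1)}\ge1$. For $Q\le Z$, the bound~\eqref{eq:step} yields
\begin{equation}\label{eq:small}
J_\lambda(N;Q)\ll_t\frac{pN^4}Q+p^2N^{2+1/(t+1)}.
\end{equation}
For $Q>Z$, let $R$ be the power of $p$ with $Z/p<R\le Z$. Then $R\mid Q$, and~\eqref{eq:mono} together with~\eqref{eq:small} for the modulus $R$ gives
$$
J_\lambda(N;Q)\le J_\lambda(N;R)\ll_t p^2N^{2+1/(t+1)}.
$$
In both cases we obtain~\eqref{eq:ind} with $t+1$ in place of $t$. It remains to take $t\ge1/\eps$.
\end{proof}

Lemmas~\ref{lem:poisson} and~\ref{lem:energy} immediately give our last auxiliary estimate. Since $c$ runs only over units, it contains no term of size $N^4$.

\begin{lemma}\label{lem:fourth}
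For any $\eps>0$, $N\ge1$ and $Q\ge p^2$, we have
$$
\starsum_{c\bmod Q}|F(c;Q)|^4\ll p^2Q^{1+\eps}\left(N^2+Q\right).
$$
\end{lemma}

\subsection{Concluding the proof}

The terms with $p\mid n$ vanish. We split the remaining pairs $(m,n)$ according to the classes of $m$ and $n$ modulo $p$. Once these classes are fixed, so is $\omega(am^sn)$, and the solutions of $y^\nu=am^sn$ are
$$
y=\zeta\pr{a}^{1/\nu}\pr{m}^{\mu}\pr{n}^{\lambda},\qquad
\lambda:=\frac1\nu,\quad\mu:=\frac s\nu.
$$
Here $\zeta$ runs over the at most $\nu$ elements of $\Z_p$ with $\zeta^{p-1}=1$ and $\zeta^\nu=\omega(am^sn)$. Note that $y\equiv\zeta\bmod p$. Since $p\ge\nu+2$, both $\lambda$ and $\mu$ are admissible.

By Lemma~\ref{lem:Kl}, the bilinear form is therefore a combination, with coefficients of modulus $1$, of at most $\nu p^2$ sums
$$
S:=\sum_{m\in\cM_0}\ \sum_{n\in\cN_0}\alpha_m\beta_n\,
e\left(\frac{c\pr{m}^\mu\pr{n}^\lambda}q\right).
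$$
In each of them $c$ is a unit, and $\cM_0$ and $\cN_0$ are the intersections of $\cM$ and $\cN$ with reduced classes modulo $p$.

Let $n_0$ be the least element of $\cN$. We apply the Cauchy inequality in $n$, insert the weight $w((n-n_0)/N)$, and extend the sum to all $n$ coprime to $p$. Opening the square, we get
\begin{equation}\label{eq:cauchy}
|S|^2\le N\sum_{u\bmod q}A(u)|F(u;q)|
=N\sum_{Q\mid q}W_Q,
\end{equation}
where $A(u)$ is the number of pairs $(m_1,m_2)\in\cM_0^2$ with
$$
c\left(\pr{m_1}^\mu-\pr{m_2}^\mu\right)\equiv u\bmod q,
$$
and
$$
W_Q:=\starsum_{b\bmod Q}A(bq/Q)|F(b;Q)|.
$$

For $m_1,m_2\in\cM_0$ we have $\omega(m_1)=\omega(m_2)$. By~\eqref{eq:isom}, every pair counted by $A(u)$ thus satisfies $\gcd(m_1-m_2,q)=\gcd(u,q)$. Since $M\le q$, this gives $A(0)\le M$. For $Q>1$ the relevant pairs have $m_1\ne m_2$, and so
\begin{equation}\label{eq:A1}
\starsum_{b\bmod Q}A(bq/Q)\le\frac{2M^2Q}q.
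\end{equation}
The trivial bound for $F$ now shows that
\begin{equation}\label{eq:W1}
W_1+W_p\ll MN+\frac{pM^2N}q\ll pMN.
\end{equation}

Let $Q\ge p^2$. By Lemma~\ref{lem:energy},
\begin{equation}\label{eq:A2}
\sum_{u\bmod q}A(u)^2\le J_\mu(M;q)\ll p^2q^{\eps-1}M^4\left(1+\frac q{M^2}\right).
\end{equation}
The H\"older inequality gives
$$
W_Q\le\Biggl(\ \starsum_{b\bmod Q}A(bq/Q)\Biggr)^{1/2}
\Biggl(\,\sum_{u\bmod q}A(u)^2\Biggr)^{1/4}
\Biggl(\ \starsum_{b\bmod Q}|F(b;Q)|^4\Biggr)^{1/4}.
$$
We estimate the three factors by~\eqref{eq:A1}, \eqref{eq:A2} and Lemma~\ref{lem:fourth}, using $Q\le q$ in the last one. This leads to
\begin{equation}\label{eq:WQ}
W_Q\ll\left(\frac Qq\right)^{1/2}pq^{\eps}M^2N^{1/2}
\left(1+\frac q{M^2}\right)^{1/4}\left(1+\frac q{N^2}\right)^{1/4}.
\end{equation}

Substituting~\eqref{eq:W1} and~\eqref{eq:WQ} in~\eqref{eq:cauchy} and summing the geometric series over $Q$, we arrive at
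$$
S\ll p^{1/2}q^{\eps}MN\left(\frac1{M^{1/2}}+\frac1{N^{1/4}}
\left(1+\frac q{M^2}\right)^{1/8}\left(1+\frac q{N^2}\right)^{1/8}\right).
$$
There are at most $\nu p^2$ sums $S$, and Theorem~\ref{thm:Kl} follows. \qed

\end{document}
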